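\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, mathrsfs, amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand\CA{{\mathscr A}}
\newcommand\CB{{\mathscr B}}
\newcommand\CC{{\mathscr C}}
\newcommand\BBR{{\mathbb R}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\Shi{\operatorname{Shi}}
\newcommand\Cat{\operatorname{Cat}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Inductive Freeness of Extended Shi and Catalan Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2004, Yoshinaga proved that the cones over the extended Shi and Catalan arrangements of any root system are free. In type $A$ they had been known to be inductively free. We show that this stronger property does not hold in general: in type $E_8$, neither $\Shi^k$ nor $\Cat^k$ is inductively free for any $k \ge 2$.

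In contrast, we prove that both are inductively free in all classical types, for every $k$. In addition, we show that extended Catalan arrangements of all types are flag-accurate, as conjectured by M\"ucksch, R\"ohrle and Tran.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Deformations of Weyl arrangements are one of the main sources of free arrangements. The best known ones are the following.

\begin{defn}
\label{def:shi}
Let $\Phi \subset V^*$ be an irreducible crystallographic root system with positive roots $\Phi^+$. Let $z$ be the last coordinate on $V \oplus \BBR$, and put $H_\infty := \ker z$ and $H_{\alpha,j} := \ker(\alpha - jz)$. For $k \ge 1$, the (coned) \emph{extended Shi} and \emph{extended Catalan arrangements} are
\begin{align*}
\Shi^k &:= \{H_\infty\} \cup \{H_{\alpha,j} \mid \alpha \in \Phi^+,\ j \in \BBZ,\ -k < j \le k\},\\
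\Cat^k &:= \{H_\infty\} \cup \{H_{\alpha,j} \mid \alpha \in \Phi^+,\ j \in \BBZ,\ -k \le j \le k\}.
\end{align*}
The \emph{ideal-Shi arrangements} are $\Shi^k \cup \{H_{\alpha,-k} \mid \alpha \in I\}$ and $\Shi^k \setminus \{H_{\alpha,k} \mid \alpha \in I\}$, where $I$ is a lower ideal of the root poset $\Phi^+$.
\end{defn}

Let $h$ be the Coxeter number and $e_1 \le \dots \le e_\ell$ the exponents of $\Phi$. Yoshinaga proved the following conjecture of Edelman and Reiner.

\begin{theorem}[\cite{Yos04}]
\label{thm:yoshinaga}
Both $\Shi^k$ and $\Cat^k$ are free, with exponents $\{1, kh, \ldots, kh\}$ and $\{1, kh+e_1, \ldots, kh+e_\ell\}$, respectively.
\end{theorem}

In type $A$ this had been obtained by addition and deletion, by Edelman and Reiner \cite[Thm.~3.2]{ER96} and Athanasiadis \cite[Thm.~3.3]{Ath98}, so there these arrangements are \emph{inductively} free. Yoshinaga's proof is of a different nature. It left open whether $\Shi^k$ and $\Cat^k$ are inductively free for every root system.

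Later results point towards a positive answer. Barakat and Cuntz showed that all Weyl arrangements are inductively free, including that of type $E_8$ \cite{BC12}. Abe and Terao showed that all ideal-Shi arrangements are free, and that they are additively free, i.e., they can be built one hyperplane at a time through free arrangements \cite{AT16}. Abe showed that $\Shi^k$ is divisionally free \cite{Abe16}. Our main result is that the answer is nevertheless negative.

\begin{theorem}
\label{thm:main}
Let $\Phi$ be of type $E_8$. No ideal-Shi arrangement which properly contains $\Cat^1$ is inductively free. In particular, $\Shi^k$ and $\Cat^k$ are not inductively free for $k \ge 2$.
\end{theorem}

This follows from a more precise statement.

\begin{theorem}
\label{thm:main2}
Let $\CA$ be as in Theorem \ref{thm:main}, and let $\CA = \CA_0 \supset \CA_1 \supset \dots \supset \varnothing$ be any chain of free arrangements with $\CA_i \setminus \CA_{i+1} = \{H_i\}$. Then one of the restrictions $\CA_i^{H_i}$ is not additively free.
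\end{theorem}

\begin{remark}
The method comes from the theorem of Hoge and R\"ohrle that Ziegler restrictions of inductively free arrangements are inductively free \cite{HR22}. Their idea is to pass an entire chain of free arrangements, together with the restrictions along it, through Ziegler's construction; see Lemma \ref{lem:HR}. We use this idea as an obstruction. The multiplicities on $H_\infty$ along a free chain satisfy strong inequalities, and these determine the shape of one particular restriction. We then apply the idea again to a hypothetical free chain of that restriction. This time we also record from which side each family of parallel hyperplanes is shortened. The resulting signs on the $56$ minuscule weights of $E_7$ satisfy incompatible conditions. No computer calculation is involved.
\end{remark}

\begin{example}
The smallest arrangement in Theorem \ref{thm:main} is $\Cat^1 \cup \{H_{\theta,2}\}$, where $\theta$ is the highest root of $E_8$. It has $362$ hyperplanes. Its restriction to $H_{\theta,2}$ is free with exponents $\{1,37,41,43,47,49,53,59\}$, but it is not additively free, by Proposition \ref{prop:blocked}.
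\end{example}

No such obstruction exists in the classical types.

\begin{theorem}
\label{thm:classical}
If $\Phi$ is of type $A_\ell$, $B_\ell$, $C_\ell$, $D_\ell$ or $G_2$, then $\Shi^k$ and $\Cat^k$ are inductively free for every $k \ge 1$.
\end{theorem}

Type $A$ is the result quoted above, and type $G_2$ follows at once from \cite{AT16}. Restrictions of $\Cat^k$ in types $B$ and $C$ were studied in \cite[\S 5]{MRT}, and we make no claim of novelty for these two Catalan cases. To our knowledge, type $D$ and the Shi arrangements of types $B$ and $C$ are new. The proof uses a family of arrangements that contains all the restrictions we need, as Nakashima and Tsujie do in type $A$ \cite{NT}.

M\"ucksch, R\"ohrle and Tran proved that $\Shi^k$ is flag-accurate in all types, and that $\Cat^k$ is so in types $A$, $B$ and $C$ \cite[Thms.~5.7, 5.8]{MRT}; see \S\ref{ssec:flag} for this notion. We confirm their conjecture \cite[Conj.~1.15]{MRT} for the remaining types.

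\begin{theorem}
\label{thm:flag}
For every $\Phi$ and every $k \ge 1$, the arrangement $\Cat^k$ is flag-accurate.
\end{theorem}

Flag-accurate arrangements are divisionally free, so we obtain the following.

\begin{corollary}
In type $E_8$ and for $k \ge 2$, the arrangements $\Shi^k$ and $\Cat^k$ are both additively and divisionally free, but not inductively free.
\end{corollary}

By comparison, the additively free but not inductively free arrangements found in \cite{HR19} are not divisionally free. We do not decide inductive freeness in types $F_4$, $E_6$ and $E_7$, nor for $k = 1$ in type $E_8$; see \S\ref{ssec:open}.

Section \ref{sec:prelim} collects the results we quote. In Section \ref{sec:filtrations} we derive local constraints on chains of free deformations. Theorems \ref{thm:main}, \ref{thm:main2} and \ref{thm:classical} are proved in Section \ref{sec:proofs}. The last section contains the proof of Theorem \ref{thm:flag} and comments on the remaining cases.

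\section{Recollections and Preliminaries}
\label{sec:prelim}

\subsection{}
All arrangements are real, and we use the notation of \cite{OT92}. Localizations of free arrangements are free \cite[Thm.~4.37]{OT92}. The exponents of a free arrangement are the roots of its characteristic polynomial $\chi$ \cite[Thm.~4.137]{OT92}. For $H \in \CA$ write $\CA' = \CA \setminus \{H\}$ and $\CA'' = \CA^H$.

\begin{theorem}[{\cite[Thms.~4.46, 4.51]{OT92}}]
\label{thm:add-del}
If $\CA$ and $\CA'$ are free, then $\CA''$ is free and $\exp \CA'' \subset \exp \CA$. If $\CA'$ and $\CA''$ are free and $\exp \CA'' \subset \exp \CA'$, then $\CA$ is free, and $\exp \CA$ arises from $\exp \CA'$ by adding $1$ to the remaining exponent.
\end{theorem}

The class of \emph{inductively free} arrangements is the smallest one which contains the empty arrangements, and which contains $\CA$ whenever it contains $\CA'$ and $\CA''$ with $\exp \CA'' \subset \exp \CA'$. A chain as in Theorem \ref{thm:main2} is a \emph{free filtration} of $\CA$, and $\CA$ is \emph{additively free} if it has one. We always read filtrations downwards. An inductively free arrangement has a free filtration in which all $\CA_i^{H_i}$ are inductively free, and so additively free.

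\subsection{}
The \emph{Ziegler restriction} of $\CA$ to $H_0 \in \CA$ is the multiarrangement $(\CA^{H_0}, \kappa)$ with $\kappa(Y) = |\CA_Y| - 1$. If $\CA$ is free with exponents $\{1, d_1, \ldots, d_n\}$, then $(\CA^{H_0},\kappa)$ is free with exponents $\{d_1, \ldots, d_n\}$ \cite[Thm.~11]{Zie89}. The next lemma says that Ziegler restriction commutes with restriction along a free deletion.

\begin{lemma}[{\cite[Lem.~2.12]{HR22}}]
\label{lem:HR}
Let $\CA$ and $\CA' = \CA \setminus \{H\}$ be free, and let $H_0 \in \CA'$. Then the Ziegler restriction of $\CA^H$ to $H \cap H_0$ is the Euler restriction of $(\CA^{H_0},\kappa)$ to $H \cap H_0$. That is, let $X \subset H \cap H_0$ be a flat of rank $3$, and let $\{d,d'\}$ and $\{d,d'-1\}$ be the exponents of the rank $2$ Ziegler restrictions of $\CA_X$ and $\CA'_X$ to $H_0$. Then $|(\CA^H)_X| - 1 = d$.
\end{lemma}

\subsection{}
Let $b_2(\CA)$ be the sum of $|\CA_Y| - 1$ over all flats $Y \not\subset H_0$ of rank $2$. If $\CA$ is free with exponents $\{1, d_1, \ldots, d_n\}$, then $b_2(\CA) = \sum_{i<j} d_i d_j$, and therefore
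\begin{equation}
\label{eq:b2}
2n\, b_2(\CA) \le (n-1)(|\CA| - 1)^2 .
\end{equation}
We also need two results in low rank.

\begin{theorem}
\label{thm:rank2}
\begin{itemize}
\item[(i)] {\rm(\cite{Wak07})} Consider three lines through the origin of a plane, with multiplicities of sum $m$. If each multiplicity is at most $1$ plus the sum of the other two, then the exponents are $\{\lfloor m/2 \rfloor, \lceil m/2 \rceil\}$.
\item[(ii)] {\rm(\cite[Thm.~3.2]{Yos05})} If $\CA$ has rank $3$ and $\exp(\CA^{H_0},\kappa) = \{d_1,d_2\}$, then $b_2(\CA) \ge d_1d_2$, with equality if and only if $\CA$ is free.
\end{itemize}
\end{theorem}

\section{Filtrations of Free Deformations}
\label{sec:filtrations}

\subsection{}
Let $R = -R$ be a finite set of non-zero linear forms in which only $r$ and $-r$ are proportional. Assume that every plane spanned by elements of $R$ contains either exactly two pairs $\pm r$, or exactly three pairs $\pm r_1, \pm r_2, \pm r_3$ with $r_1 + r_2 + r_3 = 0$. In the second case $T = \{r_1,r_2,r_3\}$ is a \emph{triangle}; we identify $T$ with $-T$. Simply laced root systems have this property.

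\begin{defn}
Let $Z(r) \subset \BBZ$ be finite sets with $Z(-r) = -Z(r)$ for $r \in R$. We call
\[
\CA(Z) := \{H_\infty\} \cup \{H_{r,j} \mid r \in R,\ j \in Z(r)\}
\]
a \emph{deformation} of $R$. Its Ziegler multiplicity on $H_0 = H_\infty$ is $\kappa(r) = |Z(r)|$. If $Z(r)$ is an \emph{interval}, i.e., a non-empty set of consecutive integers, then $c(r)$ denotes its midpoint.

For a triangle $T$ put $\kappa(T) := \sum_{r \in T}\kappa(r)$. We call $T$ \emph{even} or \emph{odd} according to the parity of $\kappa(T)$. We call $T$ \emph{balanced} if each of its three multiplicities is at most $1$ plus the sum of the other two.
\end{defn}

\begin{lemma}
\label{lem:triangle}
Let $\CA = \CA(Z)$ be free and let $T = \{r_1,r_2,r_3\}$ be a triangle. Put $m_i = \kappa(r_i)$, and suppose that each $m_i$ is at most the sum of the other two.
\begin{itemize}
\item[(i)] If $\kappa(T) \ge 6$, then $\CA \setminus \{H_\infty\}$ is not free.
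\end{itemize}
Suppose in addition that the three sets $Z(r_i)$ are intervals.
\begin{itemize}
\item[(ii)] The number $d := c(r_1) + c(r_2) + c(r_3)$ is $0$ if $T$ is odd, and $\pm\frac12$ if $T$ is even.
\item[(iii)] Let $m_1 \ge |m_2 - m_3| + 2$ and $j \in Z(r_1)$. If $\CA \setminus \{H_{r_1,j}\}$ is free, then $j$ is an endpoint of $Z(r_1)$, and $|Z(r_2) \cup (-j - Z(r_3))| = \lfloor \kappa(T)/2 \rfloor$.
\end{itemize}
\end{lemma}

\begin{proof}
By localizing we may assume $R = \pm T$. Then $\exp \CA = \{1, \lfloor \kappa(T)/2 \rfloor, \lceil \kappa(T)/2 \rceil\}$. As $\exp \CA^{H_\infty} = \{1,2\}$ when $m_1m_2m_3 \neq 0$, and $\{1,1\}$ otherwise, (i) follows from Theorem \ref{thm:add-del}.

(ii). The affine line $r_1 = j$ meets the other lines in
\[
|Z(r_2) \cup (-j - Z(r_3))| = \varphi(|j + c(r_2) + c(r_3)|)
\]
points, where
\[
\varphi(y) := \min\left\{m_2 + m_3,\ \max\left\{m_2,\, m_3,\, \tfrac{m_2+m_3}2 + y\right\}\right\}.
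\]
The sum of these numbers over $j \in Z(r_1)$ is $b_2(\CA) - m_2m_3$. The function $\varphi$ is non-decreasing, and strictly increasing between $|m_2-m_3|/2$ and $(m_2+m_3)/2$.

We have $2d \in \BBZ$, and $d \in \BBZ$ exactly if $T$ is odd. So suppose $|d| \ge 1$, say $d \ge 1$. Translate $Z(r_1)$ by $-1$ repeatedly until $d \in \{0,\frac12\}$. The step from $d'+1$ to $d'$ lowers $b_2$ by
\[
\varphi\left(d' + \tfrac{m_1+1}2\right) - \varphi\left(\left|d' - \tfrac{m_1-1}2\right|\right) \ge 0 .
\]
For $d' \in \{0,\frac12\}$ this is positive, since $|m_2 - m_3| \le m_1 \le m_2 + m_3$. As $\kappa$ is unchanged, this contradicts Theorem \ref{thm:rank2}(ii).

(iii). The triangle is still balanced after the deletion. By Lemma \ref{lem:HR} and Theorem \ref{thm:rank2}(i), the deleted line carries $\lfloor \kappa(T)/2 \rfloor$ points. This number exceeds $m_2$ and $m_3$, so
\[
|j - c(r_1) + d| \ge \lfloor \kappa(T)/2 \rfloor - \tfrac{m_2+m_3}2 = \tfrac{m_1-1}2 + |d| .
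\]
Thus $|j - c(r_1)| \ge (m_1-1)/2$.
\end{proof}

\subsection{}
We apply \eqref{eq:b2} to three kinds of sets $R \cap U$, where $U$ is a subspace. In describing them we count elements up to sign.
\begin{itemize}
\item A root system $A_3$ consists of three orthogonal pairs and has four triangles. Let $\sigma_1,\sigma_2,\sigma_3$ be the sums of $\kappa$ over the pairs.
\item A root system $D_4$ consists of three \emph{frames} of four mutually orthogonal roots. It has $16$ triangles. Each contains one root of each frame, and two roots of different frames lie in a unique triangle. Let $F_1,F_2,F_3$ be the sums of $\kappa$ over the frames.
\item A \emph{non-Fano configuration} has rank $3$. It consists of $x_1, \ldots, x_4$ with sum $0$ and the three \emph{chords} $x_1 + x_2$, $x_1 + x_3$, $x_1 + x_4$. Its six triangles are the $\{x_i,x_j,-x_i-x_j\}$. Let $a_i = \kappa(x_i)$ and $A = \sum a_i$, and let $G$ be the sum of $\kappa$ over the chords.
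\end{itemize}
For a list of numbers put $\Delta(y_1,\ldots,y_n) := \sum_{i<j}(y_i - y_j)^2$. For $D_4$, let $\Delta_a$ be the value of $\Delta$ on the four multiplicities of the $a$-th frame.

The following lemma is an instance of the comparison of local and global exponents due to Abe, Terao and Wakefield \cite{ATW07}. Part (i) is DiPasquale's inequality \cite{DiP}.

\begin{lemma}
\label{lem:ineq}
Let $\CA(Z)$ be free and let $R \cap U$ be one of the sets above. Suppose that its triangles are balanced, and let $q$ be the number of odd ones.
\begin{itemize}
\item[(i)] For $A_3$ we have $\Delta(\sigma_1,\sigma_2,\sigma_3) \le 3q$.
\item[(ii)] For $D_4$ we have $\Lambda := \Delta_1 + \Delta_2 + \Delta_3 + \Delta(F_1,F_2,F_3) \le 2q$. Moreover, $2q - \Lambda \equiv 3(F_1+F_2+F_3)^2 \pmod 8$.
\item[(iii)] For a non-Fano configuration we have $3\Delta(a_1,\ldots,a_4) + (A - 2G)^2 \le 6q$. If $A$ is odd, then $q = 3$.
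\end{itemize}
\end{lemma}

\begin{proof}
Pass to the localization given by $R \cap U$, and let $|\kappa|$ be its total multiplicity. A plane with two pairs $\pm r, \pm r'$ contributes $\kappa(r)\kappa(r')$ to $b_2$. A triangle contributes $\lfloor \kappa(T)^2/4 \rfloor$, by Theorem \ref{thm:rank2}. Summing up, $4b_2 + q$ equals
\[
2\sum_{a \le b} \sigma_a\sigma_b, \qquad
2\sum_{\pm r} \kappa(r)^2 + 2\sum_{a \le b} F_aF_b, \qquad
A^2 + 2\sum_i a_i^2 + 2AG + 2G^2
\]
in the three cases. So the left side minus the right side of the asserted inequality is $4(3b_2 - |\kappa|^2)$, $8b_2 - 3|\kappa|^2$ and $8(3b_2 - |\kappa|^2)$, respectively. Now use \eqref{eq:b2}. If $A$ is odd, then exactly one of the two triangles through each chord is odd.
\end{proof}

\subsection{}
Call a triangle \emph{tame} if its multiplicities are $(e,e,e)$ or $(e,e\pm1,e\pm1)$ in some order, with $e$ even and with independent signs. Equivalently, it is even and $\Delta$ is at most $6$ on its multiplicities. The next lemma keeps the multiplicities close to each other along a free filtration.

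\begin{lemma}
\label{lem:D4}
Let $\CA(Z)$ be a free deformation of $D_4$ with all triangles balanced. Then
\begin{itemize}
\item[(i)] no frame contains both a multiplicity $0$ and a multiplicity at least $4$;
\item[(ii)] every even triangle is tame.
\end{itemize}
\end{lemma}

\begin{proof}
Let the \emph{spread} of a frame be its largest multiplicity minus its smallest. Spread $1$ gives $\Delta_a \in \{3,4\}$. Spread $2$ gives $\Delta_a = 8$ for the pattern $(n,n+1,n+1,n+2)$, and $\Delta_a \ge 11$ otherwise. Spread $3$ gives $\Delta_a \ge 19$. Larger spread gives $\Delta_a \ge 32$, with equality only for $(n,n+2,n+2,n+4)$.

(i). Since $\Lambda \le 2q \le 32$, such a frame would be $(0,2,2,4)$, and all other multiplicities would be $2$. But then $q = 0$.

(ii). Let $T$ be an even triangle with multiplicities $t = (t_1,t_2,t_3)$, indexed by the frames. It lies in three subsystems $A_3$, and these partition the other nine roots. Let $(u_i,v_i,w_i)$ be the multiplicities of the three further roots in the $i$-th subsystem, again in the order of the frames.

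In $A_3$ and in $D_4$ the number of odd triangles is even. So each of the three subsystems has at most two odd triangles. The six remaining triangles are the $(u_i,v_j,w_k)$ with $i,j,k$ distinct. Hence $q \le 12$. If $q = 12$, these six are odd, so $F_1+F_2+F_3$ is odd and $\Lambda \equiv 5 \pmod 8$. Thus in all cases
\[
\Lambda \le 21 .
\]

Put $F = (F_1,F_2,F_3)$. We have $\Delta_a \ge (4t_a - F_a)^2/3$, so $\Lambda \ge \frac19\Delta(4t - F) + \Delta(F)$. As $\sqrt\Delta$ is a seminorm, the Cauchy--Schwarz inequality yields
\[
16\,\Delta(t) \le \left(\sqrt{\Delta(4t-F)} + \sqrt{\Delta(F)}\right)^2 \le 10\Lambda \le 210 .
\]
The values of $\Delta$ on integer triples are $0,2,6,8,14,\ldots$, so it remains to exclude $\Delta(t) = 8$.

From now on we use only the inequalities of Lemma \ref{lem:ineq}. They are invariant under $\kappa \mapsto \pm\kappa + 2n$ for $n \in \BBZ$, so we may assume $t = (2,0,0)$. Lemma \ref{lem:ineq}(i) gives $\Delta(u_i + 2, v_i, w_i) \le 6$, whence
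\begin{equation}
\label{eq:column}
u_i \le \min\{v_i,w_i\} \quad\text{and}\quad u_i < \max\{v_i,w_i\} .
\end{equation}

\emph{Case 1: some $u_i < 0$.} Then $\Delta_1 \ge 19$, so $\Delta_2 = \Delta_3 = 0$ and all $v_j, w_j$ vanish. By \eqref{eq:column} all $u_j$ are negative, and $\Delta_1 \ge 27$.

\emph{Case 2: all $u_i \ge 1$.} Then all $v_i, w_i \ge 1$. None of them is $3$ or more, as $19 + 3 > 21$. So all $u_i = 1$, $\Delta_1 = 3$, and at least three of the $v_i,w_i$ equal $2$. A frame containing $0,1,2,3$ of these has $\Delta_a = 3,8,11,12$. Thus there are exactly three, all in one frame. But then $\Lambda = 18 + \Delta(5,6,3) = 32$.

\emph{Case 3: $u_1 \ge 1$, $u_2 = 0$ and $u_3 \ge 0$, after renumbering.} We may assume $v_1 \ge 2$ and $w_1 \ge 1$. Then $\Delta_1, \Delta_2 \ge 8$ and $\Delta_3 \ge 3$, which forces $\Delta_1 = \Delta_2 = 8$ and $\Delta_3 \le 4$. Hence $u_3 = v_3 = 1$ and $w_3 \le 1$, contrary to \eqref{eq:column}.

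\emph{Case 4: all $u_i = 0$.} Then $\Delta_1 = 12$ and $F_1 = 2$. If some $v_i \ge 2$, then $\Delta_3 = 0$, so all $w_j = 0$ and all $v_j \ge 1$; this gives $\Delta(F) \ge 16$, which is too large. So by symmetry all $v_i, w_i$ lie in $\{0,1\}$. Then $\Delta_a = F_a(4 - F_a)$ for $a = 2,3$, and $q = F_2(4-F_3) + F_3(4-F_2)$. We get $\Lambda - 2q = 4 + (F_2 + F_3 - 4)^2 > 0$.

Each case is contradictory, so $T$ is tame.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} --- \ref{thm:classical}}
\label{sec:proofs}

\subsection{}
We start with the restrictions that cause the failure. Let $\Phi$ be of type $E_8$, with roots of squared length $2$, and fix $\alpha \in \Phi$. The non-zero restrictions of roots to $\ker \alpha$ form the set $R = \Psi \cup \Omega$, where
\[
\Psi := \{\gamma \in \Phi \mid \langle \gamma,\alpha\rangle = 0\}, \qquad
\Omega := \{\bar\beta := \beta + \tfrac12\alpha \mid \beta \in \Phi,\ \langle \beta,\alpha\rangle = -1\}.
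\]
Here $\Psi$ is of type $E_7$, and $\Omega$ consists of its $56$ minuscule \emph{weights}. Both $\beta$ and $\beta + \alpha$ restrict to $\bar\beta$. The subsystems of rank $3$ of $\Phi$ are of type $A_3$, $A_2A_1$ or $A_1^3$, so $R$ satisfies the assumptions of Section \ref{sec:filtrations}.

Weights have squared length $\frac32$, and $\langle x,y\rangle = \pm\frac12$ for $x \ne \pm y$. If $\langle x,y\rangle = -\frac12$, then $x + y \in \Psi$. Each $\gamma \in \Psi$ has inner product $1$, $0$, $-1$ with $12$, $32$, $12$ weights, respectively.

A \emph{tetrad} is a set of four weights with mutual inner products $-\frac12$; their sum is $0$. Any two or three weights with mutual inner products $-\frac12$ lie in a tetrad. Indeed, given $x,y$, take a weight $x' \ne -x,-y$ with $\langle x', x+y\rangle = -1$. Then $x + y + x'$ is the reflection of $x'$ in the root $x+y$, so $-(x+y+x')$ is a weight. The span of a tetrad meets $R$ in a non-Fano configuration, which is the restriction of a subsystem $D_4$.

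\begin{lemma}
\label{lem:six}
Let $x \in \Omega$, and let $Y$ be a set of weights $y$ with $\langle x,y\rangle = -\frac12$. If no tetrad contains $x$ and two elements of $Y$, then $|Y| \le 6$.
\end{lemma}

\begin{proof}
Distinct elements of $Y \cup \{-x\}$ have inner product $\frac12$. So their Gram matrix is positive definite, and they are linearly independent in a space of dimension $7$.
\end{proof}

\begin{proposition}
\label{prop:blocked}
Let $\CB = \CA(Z)$ be a deformation of $\Psi \cup \Omega$. Suppose there is a function $p \colon \Omega \to \BBZ$ with $p(-x) = -p(x)$ and the following properties.
\begin{itemize}
\item[(a)] For $x \in \Omega$, the set $Z(x)$ is an interval of $4$ or $5$ elements in $[p(x)-2, p(x)+2]$.
\item[(b)] For $\gamma \in \Psi$ we have $\kappa(\gamma) \le 3$. If $\kappa(\gamma) = 3$, then $Z(\gamma)$ is an interval, and $c(\gamma) = p(x) + p(y)$ whenever $\gamma = x + y$ with $x,y \in \Omega$.
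\end{itemize}
Then $\CB$ is not additively free.
\end{proposition}

\begin{proof}
Suppose that $\CB$ has a free filtration. Replace $\CB$ by the last member of this filtration which is a deformation satisfying (a) and (b). By (a) and (b), the six triangles of each tetrad are balanced, so Lemma \ref{lem:ineq}(iii) applies.

\emph{Step 1: every tetrad has a chord of multiplicity $3$.} Otherwise $G \le 6$, while $A \ge 16$ and $A - 2G \le 6$. So $(A,G)$ is one of $(16,6)$, $(17,6)$, $(18,6)$, $(16,5)$. The left side of the inequality is then $16, 34, 48, 36$, whereas $q = 0,3,4,2$. This is impossible.

\emph{Step 2: the next deletion lowers $\kappa(f)$ from $4$ to $3$ for some $f \in \Omega$.} By Step 1, each weight lies in a triangle with another weight and a root of multiplicity $3$. By Lemma \ref{lem:triangle}(i), $H_\infty$ is not deleted. By Lemma \ref{lem:triangle}(iii), an interval $Z(x)$ with $5$ elements can only lose an endpoint, which preserves (a) and (b). So does a deletion from any $Z(\gamma)$. The claim follows from the choice of $\CB$.

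\emph{Step 3: in $\CB$, a tetrad through $f$ has at most one member of multiplicity $5$.} Suppose it has two or three. Then $A \ge 18$ and $\Delta(a_1,\ldots,a_4) \ge 3$, so $A - 2G \le 5$ and $G \ge 7$. Hence all three chords have positive multiplicity, and the six triangles are still balanced after the deletion. At that point the $a_i$ are $(3,4,5,5)$ or $(3,5,5,5)$. In the first case $3\Delta = 33$ and $q = 3$, which is impossible. In the second case $3\Delta = 36$, so $A = 2G$ and all chords have multiplicity $3$.

Consider the next deletion in the filtration which affects this localization. It does not remove $H_\infty$, by Lemma \ref{lem:triangle}(i), and it leaves the triangles balanced. It produces $(2,5,5,5)$, or $(3,4,5,5)$, or $(3,5,5,5)$ with $G = 8$. Each of these violates Lemma \ref{lem:ineq}(iii).

\emph{Step 4: signs.} For $x \in \Omega$ put $s(x) := 2(c(x) - p(x))$, computed in $\CB$. Then $s(-x) = -s(x)$. We have $s(x) = 0$ if $\kappa(x) = 5$, and $s(x) = \pm1$ if $\kappa(x) = 4$. By Step 3 and Lemma \ref{lem:six},
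\begin{equation}
\label{eq:zeros}
s \text{ vanishes on at most six of the $28$ pairs } \pm x .
\end{equation}
Number a given tetrad so that $x_1 + x_2 = -(x_3 + x_4)$ has multiplicity $3$. By (b) and Lemma \ref{lem:triangle}(ii), we have $|s(x_1) + s(x_2)| \le 1$ and $|s(x_3) + s(x_4)| \le 1$. So no tetrad has three members with $s = 1$. By Lemma \ref{lem:six}, if $s(x) = 1$, then
\[
N(x) := \{x' \in \Omega \mid \langle x,x'\rangle = -\tfrac12,\ s(x') = 1\}
\]
has at most six elements.

Choose a tetrad through $f$, and choose it to contain a zero of $s$ if $s$ has any. By Step 3 it has two members $x,y$ with the same non-zero sign. Negating the tetrad if necessary, we may assume $s(x) = s(y) = 1$.

There are $16$ pairs of weights orthogonal to the root $x+y$. If $s$ does not vanish on such a pair, let $x'$ be its member with $s(x') = 1$. As $\langle x',x\rangle = -\langle x',y\rangle$, this weight lies in $N(x) \setminus \{y\}$ or in $N(y) \setminus \{x\}$. That accounts for at most ten pairs, so $s$ vanishes on at least six of the $16$. In particular $s$ has a zero, and so our tetrad contains one. No member of the tetrad is orthogonal to $x+y$. Thus $s$ vanishes on a seventh pair, contrary to \eqref{eq:zeros}.
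\end{proof}

\subsection{}
Next we show that such a restriction cannot be avoided.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
In $\CA_0 = \CA$ all $Z(r)$ are intervals, any two multiplicities differ by at most $1$, and some multiplicity is at least $4$. Let $\CA_N$ be the last member of the filtration in which some root has multiplicity at least $4$. This root $\alpha$ is unique up to sign, it has multiplicity exactly $4$, and $H_N = H_{\alpha,j}$ for some $j$.

Call a triangle \emph{near} if it is not contained in $\Psi = \Phi \cap \alpha^\perp$. A near triangle has at most one root in $\Psi$. Together with $\alpha$ it spans a subsystem $A_2$ or $A_3$, so it lies in a subsystem $D_4$ containing $\alpha$. Each root of $\Psi$ also lies in such a $D_4$, and all triangles of such a $D_4$ are near.

\emph{Claim.} For $0 \le i \le N$, the following hold in $\CA_i$.
\begin{itemize}
\item[(1)] $H_\infty \in \CA_i$, and every even near triangle is tame.
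\item[(2)] $\kappa \ge 1$ on $\Psi$, and $\kappa \ge 2$ on $\Phi \setminus \Psi$.
\item[(3)] In a near triangle, each multiplicity is at most the sum of the other two.
\item[(4)] All $Z(r)$ are intervals.
\end{itemize}

This is clear for $i = 0$. Let $0 < i \le N$ and assume the claim for all smaller indices. Note that $\kappa(\alpha) \ge 4$ throughout. Lemma \ref{lem:triangle}(i), applied to a triangle through $\alpha$ in $\CA_{i-1}$, shows $H_\infty \in \CA_i$. By (3) for $\CA_{i-1}$, all near triangles of $\CA_i$ are balanced. So Lemma \ref{lem:D4} gives (1), and also $\kappa \ge 1$ on $\Psi$.

Consequently, the multiplicities of a near triangle in $\CA_i$ are those in $\CA_0$, or form a tame triple, or arise from a tame triple by lowering one entry by $1$. In the first case all entries are at least $3$ and (3) holds. In the other cases let $e$ be the even number in the definition of that tame triple. If the triangle contains $\alpha$, then $e \ge 4$, so all entries are at least $2$. This proves (2). If $e \ge 4$, then every entry is at most $e+1$, and any two have sum at least $2e - 3 \ge e+1$. If $e \le 2$, then every entry is at most $3$, and any two have sum at least $3$, by (2). This proves (3).

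For (4), suppose that $\CA_i$ arises by removing an element from $Z(r)$, which had $m_1$ elements. By (2) we have $m_1 \ge 2$, and the case $m_1 = 2$ is trivial. Let $m_1 \ge 3$. Choose a triangle through $r$ whose other two roots are outside $\Psi$. Their multiplicities satisfy $m_2, m_3 \ge 2$. One of $(m_1,m_2,m_3)$ and $(m_1-1,m_2,m_3)$ is tame. So either $|m_2 - m_3| \le 1$, or $\{m_2,m_3\} = \{e-1,e+1\}$ with $m_1 \ge e \ge 4$. In both cases Lemma \ref{lem:triangle}(iii) shows that an endpoint was removed. The claim follows.

We now work in $\CA_N$, where $\kappa(r) \le 3$ for $r \ne \pm\alpha$. Let $\langle\beta,\alpha\rangle = -1$. The triple $(4,2,2)$ is not tame, so
\begin{equation}
\label{eq:pairs}
(\kappa(\beta), \kappa(\beta+\alpha)) \in \{(3,3), (3,2), (2,3)\}.
\end{equation}
By Lemma \ref{lem:triangle}(iii), $j$ is an endpoint of $Z(\alpha)$. After a translation by a coweight and a choice of the sign of $\alpha$, we have $j = 0$ and $Z(\alpha) = \{0,1,2,3\}$. Then $\CA_N^{H_N}$ is the deformation of $\Psi \cup \Omega$ with the same sets $Z(\gamma)$ for $\gamma \in \Psi$, and with
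\[
Z(\bar\beta) = Z(\beta) \cup Z(\beta + \alpha).
\]
In the first case of \eqref{eq:pairs} this union has $5$ elements, by Lemma \ref{lem:triangle}(iii), and then $c(\beta+\alpha) - c(\beta) = 2$, by Lemma \ref{lem:triangle}(ii). In the other two cases $c(\beta+\alpha) - c(\beta) = \frac32$. So we may define
\[
p(\bar\beta) :=
\begin{cases}
c(\beta) + 1 & \text{if } \kappa(\beta) = 3,\\
c(\beta+\alpha) - 1 & \text{if } \kappa(\beta+\alpha) = 3.
\end{cases}
\]
This function is odd and satisfies condition (a) of Proposition \ref{prop:blocked}.

To check (b), let $\gamma = \bar\beta_1 + \bar\beta_2 = \beta_1 + \beta_2 + \alpha$ have multiplicity $3$. The roots $\beta_1, \alpha, \beta_2$ span an $A_3$ with
\[
\sigma_1 = \kappa(\alpha) + \kappa(\gamma) = 7, \quad
\sigma_2 = \kappa(\beta_1) + \kappa(\beta_2), \quad
\sigma_3 = \kappa(\beta_1+\alpha) + \kappa(\beta_2+\alpha).
\]
Suppose that both triangles $\{\beta_1, \beta_2+\alpha, -\gamma\}$ and $\{\beta_1+\alpha, \beta_2, -\gamma\}$ contain a root of multiplicity $2$. Then \eqref{eq:pairs} forces $\{\sigma_2,\sigma_3\} = \{4,6\}$. But $\Delta(7,4,6) = 14 > 12$, contrary to Lemma \ref{lem:ineq}(i). So one of the two triangles has multiplicities $(3,3,3)$, and Lemma \ref{lem:triangle}(ii) gives $c(\gamma) = p(\bar\beta_1) + p(\bar\beta_2)$.

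By Proposition \ref{prop:blocked}, $\CA_N^{H_N}$ is not additively free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An inductively free arrangement has a free filtration along which all restrictions are additively free. Theorem \ref{thm:main2} rules this out.
\end{proof}

\subsection{}
We turn to the classical types. In this subsection arrangements are affine. We call one inductively free with exponents $\{d_1,\ldots,d_\ell\}$ if its cone is inductively free with exponents $\{1,d_1,\ldots,d_\ell\}$.

\begin{defn}
Call $\pm1, \ldots, \pm\ell$ \emph{ends}, and call $\{i,-i\}$ the $i$-th \emph{block}. A \emph{datum} consists of integers $a,b$ of opposite parity, integer \emph{lengths} $n_e = n_{-e} \ge 0$, and \emph{levels} $\nu(e) \in \{-1,0,1\}$, subject to two conditions. Put
\[
(a_e,b_e) := (a,b-2),\ (a,b),\ (a+2,b) \quad\text{for}\quad \nu(e) = -1,\ 0,\ 1,
\]
respectively. The conditions are:
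\begin{itemize}
\item if $\nu(e) = -1$, then $\nu(-e) = 0$;
\item $s_c(e) := n_e + 1 + (c_e + c_{-e})/2 \ge 0$, where $c$ stands for either letter $a$, $b$.
\end{itemize}
According to its two levels, a block has \emph{type} $(1,1)$, $(1,0)$, $(0,0)$ or $(0,-1)$.

Take coordinates $z_1, \ldots, z_\ell$ on $\BBR^\ell$ and put $z_{-i} := -n_i - z_i$. Let $0 \le r < \ell$. For $|e| < |f|$ put $\varepsilon(e,f) = \varepsilon(f,e) := 1$ if $1 \le e \le r$, and $0$ otherwise. Let $\CC_r$ consist of the hyperplanes
\begin{align*}
z_e + z_f &= t && (|e| \ne |f|,\ t \in \BBZ,\ -n_e - n_f - \varepsilon(-e,-f) \le t \le \varepsilon(e,f)),\\
2z_e &= t && (c \in \{a,b\},\ t \equiv c \bmod 2,\ -2n_e - c_{-e} \le t \le c_e).
\end{align*}
Negating the ends gives the same hyperplanes. The second line contributes $s_c(e)$ hyperplanes for each block and each $c$.
\end{defn}

\begin{lemma}
\label{lem:loop}
Let $\ell \ge 2$. Suppose that $\nu(e) \ge \nu(-e) \ge 0$, and that lowering $\nu(e)$ by $1$ yields a datum. Let $c = a$ if $\nu(e) = 1$, and $c = b$ if $\nu(e) = 0$. Lowering $\nu(e)$ deletes the hyperplane $H \colon 2z_e = c_e$ from $\CC_0$. The restriction $\CC_0^H$ is the arrangement $\CC_0$ of the datum obtained by omitting the block of $e$ and replacing every $c_g$ by $c' := c_e + 2n_e$.
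\end{lemma}

\begin{proof}
Let $g$ be an end of another block. On $H$, the hyperplanes involving only $z_g$ and $z_e$ give values of $2z_g$ congruent to $c$ in the three ranges
\[
[-2n_g - c',\, -c_e], \qquad [-2n_g - c_{-g},\, c_g], \qquad [c_e - 2n_g,\, c'].
\]
The values of the other parity are unchanged. We have $c_e - 2 \le c_{\pm g} \le c_e$. Also $c_e + n_e \ge 0$, as $s_c(e) \ge 1$. So the union of the three ranges is $[-2n_g - c', c']$.
\end{proof}

\begin{lemma}
\label{lem:merge}
Let $1 \le r < \ell$, $\nu(r) = 1$ and $\nu(-r) = 0$. Pass from $\CC_{r-1}$ to $\CC_r$ by adding the hyperplanes $H_f \colon z_r + z_f = 1$, for $|f| > r$, in an order in which $\nu(f)$ weakly decreases. When $H_f$ is added, the restriction to $H_f$ is the arrangement $\CC_{r-1}$ of the following datum. The blocks of $r$ and $f$ are replaced by one block in position $r$, of length $n_r + n_f + 1$, whose ends are $-r$ and $-f$ with their old levels.

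The same holds for $r = 1$ and $n_1 = -1$, provided all other ends have level at most $0$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ describe the arrangement at the moment $H_f$ is added. On $H_f$ we have $z_{-f} = z_r - n_f - 1$ and $z_{-r} + z_{-f} = -(n_r + n_f + 1)$.

Let $g$ lie in a third block. The pairs $(r,g)$ and $(-f,g)$ give the integer values of $z_r + z_g$ in
\[
[-n_r - n_g - \varepsilon(-r,-g),\ \varepsilon(r,g)] \quad\text{and}\quad [1 - n_g - \varepsilon(f,-g),\ n_f + 1 + \varepsilon(-f,g)].
\]
Their union runs from the first lower bound to the second upper bound, as required.

Next consider the values of $2z_r$ congruent to $c$. The block of $r$, the pair $(r,-f)$ and the block of $f$ give those in
\[
I_1 = [-2n_r - c_{-r},\, c_r], \quad I_2 = [1 - n_r,\, n_f + 1 + \varepsilon(r,-f)], \quad I_3 = [2 - c_f,\, 2n_f + 2 + c_{-f}].
\]
Put $\delta(e) := (c_e - c_{-e})/2$. The means of the two bounds of $I_1$ and of $I_3$ are $\mu_1 = \delta(r) - n_r$ and $\mu_3 = n_f + 2 - \delta(f)$. As $\delta(r) \in \{0,1\}$, the range $I_2$ starts at $\mu_1$ or $\mu_1 + 1$. By the chosen order, $\delta(f) = 1$ implies $\varepsilon(r,-f) = 0$, and $\delta(f) = -1$ implies $\varepsilon(r,-f) = 1$. So $I_2$ ends at $\mu_3$ or $\mu_3 - 1$.

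Since $s_c \ge 0$, a value congruent to $c$ beyond the upper bound of $I_i$ is at least $\mu_i + 1$, and one below its lower bound is at most $\mu_i - 1$, for $i = 1,3$. Thus $I_2$ fills the gap between $I_1$ and $I_3$, and contributes nothing outside $I := [-2n_r - c_{-r},\, 2n_f + 2 + c_{-f}]$. Any two of the $c_e$ differ by at most $2$, so $I_1, I_3 \subseteq I$; for $n_1 = -1$ use $c_f \le c_{-1}$. Hence we get exactly the values in $I$, as required. The new block satisfies both conditions on a datum, because $\nu(-r) = 0$ and its number $s_c$ is at least $s_c(r)$.
\end{proof}

Put $E := 2(n_1 + \dots + n_\ell) + a + b + 2$. Let $p$ and $m$ be the numbers of ends of level $1$ and $-1$. Let $X_\ell(E,p,m)$ be the multiset obtained from the list $E, E+2, \ldots, E + 2\ell - 2$ by adding $p$ to the first entry and subtracting $m$ from the last.

\begin{proposition}
\label{prop:family}
\begin{itemize}
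\item[(i)] $\CC_0$ is inductively free with exponents $X_\ell(E,p,m)$.
\item[(ii)] Suppose that $m = 0$ and $(\nu(i),\nu(-i)) = (1,0)$ for $1 \le i \le r$. Then $\CC_r$ is inductively free. Its exponents are $X_{\ell-r}(E+2r,p-r,0)$ together with $r$ copies of $E + 2\ell - 1$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $\ell$. For $\ell = 1$ there are $E + p - m$ points on a line. Let $\ell \ge 2$.

\emph{The passage from $\CC_{r-1}$ to $\CC_r$.} Let $(\nu(i),\nu(-i)) = (1,0)$ for $i \le r$, and let $r = 1$ or $m = 0$. Put $\ell' = \ell - r + 1$, $E' = E + 2r - 2$ and $p' = p - r + 1$. We omit $r-1$ copies of $E + 2\ell - 1$ from all exponents. Assume that $\CC_{r-1}$ is inductively free with exponents $X_{\ell'}(E',p',m)$. We claim that $\CC_r$ is then inductively free with exponents
\begin{equation}
\label{eq:step}
X_{\ell'}(E'+2,\, p'-1,\, m+1).
\end{equation}
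By Lemma \ref{lem:merge} and induction, the restriction to $H_f$ is inductively free. Its exponents are $X_{\ell'-1}(E'+2,p'',m'')$, where $p''$ and $m''$ count the ends $g \ne f$ with $|g| > r$ of level $1$ and $-1$.

Subtract $E'$ from all exponents. For $\ell' \ge 3$ omit the common entries $4, 6, \ldots, 2\ell'-4$, and put $Q = 2\ell' - 2 - m$. Theorem \ref{thm:add-del} applies at each step of the following table.
\[
\begin{array}{ccccc}
\nu(f) & \text{number of steps} & \text{before} & \text{restriction} & \text{after}\\ \hline
1 & p'-1 & 2,\ p',\ Q & p',\ Q & p'+1,\ p',\ Q\\
0 & Q - p' + 1 & p'+1,\ p',\ Q & p'+1,\ Q & p'+1,\ Q+1,\ Q\\
-1 & m & p'+1,\ Q+1,\ Q & p'+1,\ Q+1 & p'+1,\ Q+1,\ 2\ell'-2
\end{array}
\]
For $\ell' = 2$, let the last block have type $(\nu_1,\nu_2)$. The two restrictions have exponent $2 + \nu_2$ and $2 + \nu_1$, in this order. For the types $(1,1)$, $(1,0)$, $(0,0)$, $(0,-1)$ we pass from $\{2,3\}$, $\{2,2\}$, $\{1,2\}$, $\{1,1\}$ to $\{3,4\}$, $\{3,3\}$, $\{2,3\}$, $\{2,2\}$, respectively. This proves \eqref{eq:step}. In particular, (ii) follows from (i) by induction on $r$.

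\emph{Proof of (i).} We use a further induction on $|\CC_0|$ and distinguish three situations.

(A) \emph{Lemma \ref{lem:loop} applies to some end $e$.} If $\nu(e) = 1$, then deletion and restriction have exponents $X_\ell(E,p-1,m)$ and $X_{\ell-1}(E+2,0,m)$. If $\nu(e) = 0$, they have exponents $X_\ell(E,p,m+1)$ and $X_{\ell-1}(E,p,0)$. In both cases Theorem \ref{thm:add-del} gives the result.

(B) \emph{Some block of type $(0,-1)$ has positive length.} Say $\nu(1) = -1$. Replace $z_1$ by $z_1 + 1$, $n_1$ by $n_1 - 1$, and $\nu(1)$ by $1$. Our arrangement becomes $\CC_1$ for the new datum, whose invariants are $(E-2,p+1,m-1)$. The result follows from induction and \eqref{eq:step}.

(C) \emph{All blocks have type $(0,-1)$ and length $0$.} Make the same substitution, so that $n_1 = -1$. The new $\CC_0$ is the product of $E - 1$ points on a line with the arrangement of the other $\ell - 1$ blocks. Adding the former hyperplanes last shows that it is inductively free, with exponents $\{E-1\} \cup X_{\ell-1}(E,0,\ell-1) = X_\ell(E-2,1,\ell-1)$. By the last sentence of Lemma \ref{lem:merge}, \eqref{eq:step} applies again.

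It remains to reduce to these situations. If all blocks have type $(1,1)$ or $(1,0)$, replace $(a,b,\nu)$ by $(b,a+2,\nu-1)$. This changes neither $\CC_0$ nor $X_\ell(E,p,m)$. So we may assume that some block has type $(0,0)$ or $(0,-1)$. Suppose that (A) and (B) fail.

If a block has type $(0,-1)$, then it has length $0$, so $a \ge -1$ and $b \ge 0$. Then (A) would apply to any block of another type, and so we are in (C).

Otherwise some block has type $(0,0)$. It has $s_b = 0 \le s_a$, so $a > b$. Then $s_a > s_b \ge 0$ for every block. As (A) fails, all levels are $0$. Now interchange $a$ and $b$, and (A) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
Type $A$ is in \cite{ER96} and \cite{Ath98}. In type $G_2$ there is a free filtration, by \cite{AT16}. All restrictions along it have rank at most $2$, and so are inductively free.

Let $k \ge 0$. Take all $n_i = k$ and use $x_i = z_i + k/2$ as the standard coordinates. Let $(a,b)$ be $(k,-k-1)$, $(-1,0)$ or $(-k-2,-k-1)$ in type $B_\ell$, $C_\ell$ or $D_\ell$, respectively. If $(\nu(i),\nu(-i)) = (1,0)$ for all $i$, then the cone of $\CC_{\ell-1}$ is $\Shi^{k+1}$ in all three types, and the cone of $\CC_0$ is $\Cat^k$ in type $D_\ell$. If $\nu = 0$, then the cone of $\CC_0$ is $\Cat^k$ in types $B_\ell$ and $C_\ell$. Now apply Proposition \ref{prop:family}.
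\end{proof}

\section{Complements}

\subsection{Flag-accuracy}
\label{ssec:flag}
A free arrangement $\CA$ with exponents $d_1 \le \dots \le d_n$ is \emph{flag-accurate} if there are flats $X_1 \subset \dots \subset X_n$ with $\dim X_i = i$ such that each $\CA^{X_i}$ is free with exponents $\{d_1,\ldots,d_i\}$ \cite[Def.~1.1]{MRT}. The Weyl arrangement $\CA(W)$ of $\Phi$ is flag-accurate \cite[Cor.~1.7]{MRT}.

Let $J$ be a set of simple roots and $\Phi_J$ the subsystem it spans. Put $X_J := \bigcap_{\alpha \in J}\ker\alpha \subseteq V$ and $Y_J := \bigcap_{\alpha \in J} H_{\alpha,k}$. The next lemma uses the counting of lattice points in an alcove, as in Sommers \cite{Som97} and Athanasiadis \cite{Ath04}; the case $J = \varnothing$ is in \cite{Ath04}. Related deformations of the restrictions $\CA(W)^X$ have been considered by Douvropoulos \cite{Dou23}.

\begin{lemma}
\label{lem:shift}
If $\Phi$ is not of type $A$, then $\chi((\Cat^k)^{Y_J},t) = (t-1)\,\chi(\CA(W)^{X_J},t-kh)$.
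\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the coweight and coroot lattices. For $k \ge 0$ and large $q$, let $N_k(q)$ count the $x \in P/qP$ with
\[
\alpha(x) \equiv k \ \ (\alpha \in J), \qquad \beta(x) \not\equiv -k, \ldots, k \ \ (\beta \in \Phi \setminus \Phi_J) \pmod q .
\]
Let $\alpha_1,\ldots,\alpha_\ell$ be the simple roots, let $-\alpha_0$ be the highest root, and write $\sum_i c_i\alpha_i = 0$ with $c_0 = 1$. Then $\sum_i c_i = h$. For $y \in P$ put $y_0 = q + \alpha_0(y)$ and $y_i = \alpha_i(y)$ for $i \ge 1$. The $W$-orbits on $P/qQ$ are represented by the $y$ with all $y_i \ge 0$. We claim that
\begin{equation}
\label{eq:count}
[P:Q]\, N_k(q) = \sum_y |\{w \in W \mid wJ = J(y)\}|, \qquad J(y) := \{\alpha_i \mid y_i = k\},
\end{equation}
where $y$ runs over the integer tuples with all $y_i \ge k$ and $\sum_i c_iy_i = q$.

Let $k \ge 1$. The conditions on $x$ say that, modulo $q$, no root takes a value strictly between $-k$ and $k$, and that $J$ is the set of roots with value $k$. For a representative $y$ the first condition means that all $y_i \ge k$. Then $J(y)$ is the set of roots with value $k$, and $y$ has trivial stabilizer. This gives \eqref{eq:count}.

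Let $k = 0$. The roots vanishing at $y$ modulo $q$ form a root system with base $J(y)$. Its Weyl group is the stabilizer of $y$, and acts simply transitively on its bases. This gives \eqref{eq:count} as well.

Subtracting $k$ from each $y_i$ shows $N_k(q) = N_0(q - kh)$. By \cite{KTT11}, these counting functions agree with the characteristic polynomials of the corresponding affine arrangements at all large arguments coprime to some fixed integer $\rho$. As $h$ is even, there are infinitely many $q$ with both $q$ and $q - kh$ coprime to $\rho$. Coning contributes the factor $t-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flag}]
Type $A$ is in \cite[Thm.~5.8]{MRT}, so we exclude it. Take a flag witnessing the flag-accuracy of $\CA(W)$. After applying an element of $W$, it consists of the flats $X_{J_d}$ for a chain $J_0 \supset J_1 \supset \dots \supset J_\ell = \varnothing$ of sets of simple roots with $|J_d| = \ell - d$. By Lemma \ref{lem:shift},
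\[
\chi\big((\Cat^k)^{Y_{J_d}},t\big) = (t-1)\prod_{i=1}^d (t - kh - e_i) .
\]
Abe's division theorem \cite[Thm.~1.1]{Abe16} states that $\CA$ is free if $\CA^H$ is free and $\chi(\CA^H,t)$ divides $\chi(\CA,t)$. By induction on $d$, all these restrictions are free, with exponents $\{1, kh+e_1, \ldots, kh+e_d\}$.
\end{proof}

\subsection{The remaining cases}
\label{ssec:open}
Step 4 in the proof of Proposition \ref{prop:blocked} reflects the fact that no linear function takes only the values $\pm\frac12$ on $\Omega$. In types $E_6$ and $E_7$, a minuscule coweight provides such a function on the corresponding set of weights, so this obstruction disappears. Type $F_4$ is not simply laced and lies outside the setting of Section \ref{sec:filtrations}.

For $k = 1$ in type $E_8$, one would want the analogue of Proposition \ref{prop:blocked} with multiplicities $2$ on $\Omega$ and $1$ on $\Psi$ in place of $5$ and $3$. That analogue is false. The Weyl arrangement of type $E_8$, with $\ker\alpha$ placed at infinity, is such a deformation, and it is inductively free \cite{BC12}. Inductive freeness of $\Shi^k$ and $\Cat^k$ remains open in all these cases.

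\end{document}
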